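\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,epigraph}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximality of Hilbert squares]
{An elementary proof of the maximality criterion for Hilbert squares of real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlamov and R\u asdeaconu proved that a real surface with vanishing first mod $2$ homology
has maximal Hilbert square exactly when it is maximal and its real locus is connected.
We give a short proof that uses only textbook algebraic topology. One lemma on double coverings
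determines the total Betti numbers of both the Hilbert square and its real locus,
whether or not the surface is maximal.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.55\textwidth}
\epigraph{Il semble que la perfection soit atteinte non quand il n'y a plus rien \`a ajouter,
mais quand il n'y a plus rien \`a retrancher.}{A.~de Saint-Exup\'ery, Terre des hommes.}

\section{Introduction}

Let $\beta_*$ denote the sum of the Betti numbers with coefficients in $\FF_2$.
Every real projective variety $X$ satisfies the Smith inequality \cite[Chapter III]{bredon}
\begin{equation}\label{smith}
\beta_*(X(\RR))\le \beta_*(X(\CC)),
\end{equation}
and $X$ is called \emph{maximal} when the two sides agree.

Maximality passes to symmetric powers, by a theorem of M.~Franz \cite{franz}.
V.~Kharlamov and R.~R\u asdeaconu \cite{kr1} discovered that it can be lost when the
symmetric square of a surface is replaced by the Hilbert square $X^{[2]}$, taken with its induced real structure.
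The subject of this note is their main result \cite[Theorem 1.2]{kr1}. That theorem
assumes $X$ to be maximal; we state it together with the corresponding case of
\cite[Theorem 1.1]{kr1}, which removes the assumption.

\begin{thm}[Kharlamov--R\u asdeaconu]\label{main}
For a real nonsingular projective surface $X$ with $H_1(X(\CC),\FF_2)=0$, the following are equivalent:
\begin{itemize}
\item[1)] $X^{[2]}$ is maximal;
\item[2)] $X$ is maximal and $X(\RR)$ is connected.
\end{itemize}
\end{thm}

We read both implications off a single identity.

\begin{thm}\label{formula}
Let $X$ be as in Theorem \ref{main}. Put $b=\beta_*(X(\CC))$ and $f=\beta_*(X(\RR))$, and let
$r\ge 0$ be the number of components of $X(\RR)$. Then
\begin{equation}\label{deficiency}
\beta_*(X^{[2]}(\CC))-\beta_*(X^{[2]}(\RR))=\tfrac12(b-f)(b+f+2)+4(r-1).
\end{equation}
\end{thm}

The earlier proofs of Theorem \ref{main} follow two routes. The original one cuts $X^{[2]}(\RR)$ into pieces.
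It relies on B.~Totaro's theorem on torsion in the cohomology of Hilbert squares \cite{totaro},
on the formulas of Macdonald and Kallel--Salvatore for symmetric products, on the Smith sequences,
and on an analysis of the homomorphisms induced by the boundary inclusions of the pieces.
Its extensions to higher dimensions \cite{kr2,kr4} use in addition Totaro's basis for the cohomology of
configuration spaces. The second route, due to L.~Fu \cite{fu} for one implication and to
S.~Billi, L.~Fu, A.~Grossi and V.~Kharlamov \cite{bfgk} for the equivalence, treats all the
Hilbert schemes $X^{[n]}$. It goes through equivariant cohomology and the Li--Qin--Wang description of
their integral cohomology by Nakajima operators.

None of these tools is needed below. After the exceptional divisor is removed,
both $X^{[2]}$ and $X^{[2]}(\RR)$ are quotients of the free part of an involution on a closed manifold.
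By Poincar\'e duality and an Euler characteristic count, only degrees \emph{below the codimension of the fixed set}
matter. In those degrees the cohomology of the quotient follows at once from the transfer sequence
(Lemma \ref{key}). We apply this lemma twice, once over $\CC$ and once over $\RR$.
Even \eqref{smith} is used only to show that 1) forces $X$ to be maximal.

\begin{rmk}
The decomposition of $X^{[2]}(\RR)$ and the reduction to its first Betti number are taken from \cite{kr1},
where \eqref{deficiency} is obtained for maximal $X$. Deficiency formulas without that assumption appear in
\cite[Section 7]{kr3}. The matching of covering classes in Lemma \ref{geometry}(3) is observed in \cite{kr1,kr2}.
For the transposition of a square, Lemma \ref{key} is the low-degree part of \cite[Theorem 4.2]{totaro}, and
Lemma \ref{complex} is also a special case of results of \cite{totaro}. What this note contributes is
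the shorter argument, in which all of these facts are proved directly.
\end{rmk}

\noindent{\bf Notations and conventions:}
\begin{itemize}
\item[1)] A real variety is identified with its set of complex points, and $c$ denotes complex conjugation.
\item[2)] Cohomology and the Betti numbers $\beta_i$ are taken over $\FF_2$.
\item[3)] We write $Y=X^{[2]}$ and $F=X(\RR)$. The components of $F$ are $F_1,\dots,F_r$.
\end{itemize}

\section{Preliminaries}

\subsection{Two exact sequences}

Both are standard; see \cite[\S\S 10--12]{ms}.
A closed submanifold $\Sigma$ of codimension $d$ in a closed manifold $M$ gives the Thom--Gysin sequence
\begin{equation}\label{gysin}
H^{k-d}(\Sigma)\to H^k(M)\to H^k(M\setminus\Sigma)\to H^{k-d+1}(\Sigma).
\end{equation}
For $k=d$, the image of the first map is spanned by the Poincar\'e duals of the components of $\Sigma$.
For $k=d-1$, the last map evaluates a class on the small spheres linking $\Sigma$.

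A double covering $p:\widetilde U\to U$ with deck transformation $\sigma$ and characteristic class
$w\in H^1(U)$ gives the transfer sequence
\begin{equation}\label{transfer}
H^{k-1}(U)\xrightarrow{\,w\,}H^k(U)\xrightarrow{p^*}H^k(\widetilde U)
\xrightarrow{\tr}H^k(U)\xrightarrow{\,w\,}H^{k+1}(U),
\end{equation}
and one has $p^*\circ\tr=1+\sigma^*$.

\subsection{The quotient of the free part of an involution}

Let $\sigma$ be a smooth involution of a closed manifold $M$, not necessarily connected.
Assume that each component of its fixed set $\Sigma$ has codimension $d\ge2$. Let $w$ be the class of the double covering
$$
p:M\setminus\Sigma\to U=(M\setminus \Sigma)/\sigma .
$$
For $y\in H^k(M)$, we write $\tr y\in H^k(U)$ for the transfer of $y|_{M\setminus\Sigma}$.

\begin{lem}\label{key}
Suppose that for each $0<k<d$ there is a subspace $V_k$ with $H^k(M)=V_k\oplus\sigma^*V_k$. Then, for these $k$:
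\begin{itemize}
\item[1)] $\tr$ is injective on $V_k$, and $H^k(U)=w^kH^0(U)\oplus\tr V_k$;
\item[2)] the classes in $\tr V_k$ vanish on $p(N\setminus\Sigma)$, where $N$ is an invariant open tubular
neighborhood of $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $a\in H^k(U)$. On an invariant linking sphere, $p$ is the covering $S^{d-1}\to\RR\PP^{d-1}$,
so the image of this sphere is the zero cycle mod $2$. By \eqref{gysin}, the class $p^*a$ therefore
extends to $M$, and it does so uniquely. The extension is thus $\sigma$-invariant, and so equals $v+\sigma^*v$ with $v\in V_k$.
Now $p^*(a+\tr v)=0$, and \eqref{transfer} gives
$$
a=\tr v+wa',\qquad a'\in H^{k-1}(U).
$$
Since $w\cdot\tr=0$, induction on $k$ shows that $wa'\in w^kH^0(U)$.
Finally, $p^*$ annihilates $w^kH^0(U)$, whereas $p^*\tr v=(v+\sigma^*v)|_{M\setminus\Sigma}$ is nonzero for $v\neq0$.
This proves injectivity and shows that the sum is direct.

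2) On $N$, any class of $M$ is a pull-back under the projection $N\to\Sigma$.
On $N\setminus\Sigma$ this projection factors through $p$, and $\tr\circ p^*=0$.
\end{proof}

\section{The Hilbert square and its real locus}

The Hilbert square $Y$ is obtained by blowing up the diagonal of $X\times X$ and dividing by
the transposition $\tau$ of the factors \cite[Example 7.3.1]{fga}. Its exceptional divisor $E$ is the
$\PP^1$-bundle of tangent lines to $X$, and $Y\setminus E$ consists of the unordered pairs of distinct points.

In a holomorphic chart centered at $x\in X$, write a pair as $m\pm v$, so that $\tau$ becomes $v\mapsto -v$.
Blowing up replaces $v$ by $su$ with $[u]\in\PP^1$, and dividing by $\tau$ replaces $s$ by $t=s^2$.
The points of $Y$ supported near $x$ are therefore
\begin{equation}\label{chart}
Z(m,u,t)=\{m\pm\sqrt t\,u\},\qquad (u,t)\sim(\lambda u,\lambda^{-2}t),\quad\lambda\in\CC^*,
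\end{equation}
where $t=0$ stands for the point $m$ with the tangent line $\CC u$.
If $x\in F$ and the chart is real, the real points are given by $m\in\RR^2$, $u\in S^1/\pm1$ and $t\in\RR$.
They are pairs of real points for $t>0$ and conjugate pairs for $t<0$.

Thus $Y(\RR)$ is a closed $4$-manifold, and $E(\RR)$ is a hypersurface in it with components
$E_i=\PP(TF_i)$. The complement $U=Y(\RR)\setminus E(\RR)$ consists of the conjugate pairs and the pairs of
distinct real points. In other words,
\begin{equation}\label{realM}
U=(M\setminus\Sigma)/\sigma\qquad\text{for}\quad M=X\sqcup(F\times F),\quad \sigma=c\sqcup\tau .
\end{equation}
Here $\Sigma$ consists of two copies of $F$, each of codimension $2$. So the components of $U$ are
$U_0=(X\setminus F)/c$, the spaces $U_i$ of pairs of distinct points of $F_i$ for $1\le i\le r$,
and the products $F_i\times F_j$ for $i<j$. Let $w\in H^1(U)$ be the class of the covering $M\setminus\Sigma\to U$.
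It vanishes on the products, and it is nonzero on $U_0$ because $X\setminus F$ is connected.

\begin{lem}\label{geometry}
The following hold, with $1\le i\le r$:
\begin{itemize}
\item[1)] $E_i$ is null-homologous in $Y(\RR)$;
\item[2)] there are loops in $U_i$ and in $U_0$ that are homotopic in $Y(\RR)$, with $w$ nonzero on both;
\item[3)] $w$ extends to a class on $Y(\RR)$.
\end{itemize}
\end{lem}

\begin{proof}
1) By \eqref{chart}, $U_i\cup E_i$ is a compact manifold with boundary $E_i$.

2) In a real chart centered at a point of $F_i$, take the loops $u\mapsto Z(0,u,\pm\eta)$, where
$u\in S^1/\pm1$ and $\eta>0$ is small. Varying $t$ gives the homotopy, and going once around either loop exchanges the two
points of the pair.

3) As $Z$ runs over $Y(\RR)$, the real regular functions on the length $2$ scheme $Z$ form a vector bundle of rank $2$.
Let $\Lambda$ be its quotient by the constants. If $Z=\{x,y\}\in U$, then $g\mapsto g(x)-g(y)$ identifies $\Lambda_Z$
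with $\RR$ for a pair of real points, and with $\sqrt{-1}\,\RR$ for a conjugate pair.
So ordering the pair is the same as orienting $\Lambda_Z$, and $w_1(\Lambda)$ extends $w$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{formula}}

\subsection{Reduction to the odd Betti numbers}

By hypothesis and Poincar\'e duality, $H^1(X)=H^3(X)=0$, so $\chi(X)=b$.
The Euler characteristic with compact supports is additive, and it is halved by a free involution.
As $\chi(E)=2b$ and $\chi(E(\RR))=0$, we get
\begin{equation}\label{euler}
\chi(Y)=\frac{b^2-b}2+2b,\qquad
\chi(Y(\RR))=\frac{b-\chi(F)}2+\frac{\chi(F)^2-\chi(F)}2 .
\end{equation}
Poincar\'e duality in dimensions $8$ and $4$ gives
\begin{equation}\label{total}
\beta_*(Y)=\chi(Y)+4\beta_1(Y)+4\beta_3(Y),\qquad
\beta_*(Y(\RR))=\chi(Y(\RR))+4\beta_1(Y(\RR)).
\end{equation}

\subsection{Computation of the odd Betti numbers}

\begin{lem}\label{complex}
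$\beta_1(Y)=\beta_3(Y)=0$.
\end{lem}

\begin{proof}
Let $k\in\{1,3\}$ and $a\in H^k(Y)$. Lemma \ref{key} applies to $(X\times X,\tau)$ with $d=4$, $V_1=V_3=0$ and
$V_2=H^2(X)\otimes1$. It shows that $H^k(Y\setminus E)$ is spanned by the $k$th power of the covering class.
This power is nonzero on each of the spaces $\{\{v,-v\}:|v|=\eta\}\cong\RR\PP^3$ in a chart.

On the other hand, $E$ is a $\PP^1$-bundle over $X$, so it has no odd cohomology.
Hence $a$ vanishes on a tubular neighborhood of $E$, which contains such an $\RR\PP^3$ for small $\eta$.
It follows that $a|_{Y\setminus E}=0$. By \eqref{gysin}, $a$ comes from $H^{k-2}(E)=0$.
\end{proof}

\begin{lem}\label{real}
$\beta_1(Y(\RR))=r\beta_1(F)+1$.
\end{lem}

\begin{proof}
Since $H^1(X)=0$, Lemma \ref{key} applies to \eqref{realM} with $d=2$ and $V_1=H^1(F)\otimes H^0(F)$. It gives
$$
H^1(U)=\langle \omega_0,\dots,\omega_r\rangle\oplus T,\qquad T=\tr V_1,\qquad \dim T=r\beta_1(F),
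$$
where $\omega_i$ equals $w$ on $U_i$ and $0$ elsewhere, so that $w=\omega_0+\dots+\omega_r$.
The restriction $H^1(Y(\RR))\to H^1(U)$ is injective, by \eqref{gysin} and Lemma \ref{geometry}(1).
We claim that its image is $\langle w\rangle\oplus T$.

The image contains $w$ by Lemma \ref{geometry}(3). By Lemma \ref{key}(2), the classes in $T$ vanish on $W\cap U$,
where $W=Y(\RR)\setminus p(M\setminus N)$ is an open neighborhood of $E(\RR)$. They therefore extend to $Y(\RR)=U\cup W$,
by Mayer--Vietoris. Conversely, suppose that $\sum\varepsilon_i\omega_i$ extends. Evaluating the extension on the two loops of
Lemma \ref{geometry}(2) gives $\varepsilon_i=\varepsilon_0$ for every $i$. This proves the claim, and the lemma follows since $w\ne0$.
\end{proof}

\subsection{End of the proofs}

We have $f=2r+\beta_1(F)$ and $\chi(F)=2r-\beta_1(F)$. Hence $4r\beta_1(F)=\frac12(f^2-\chi(F)^2)$ and $\chi(F)=4r-f$.
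Substituting \eqref{euler} and the two lemmas in \eqref{total} yields
\begin{equation}\label{both}
\beta_*(Y)=\frac{b+b^2}2+b,\qquad \beta_*(Y(\RR))=\frac{b+f^2}2+f-4(r-1).
\end{equation}
Subtracting, we obtain Theorem \ref{formula}.

If $r\ge1$, both terms on the right of \eqref{deficiency} are nonnegative, by \eqref{smith}.
Their sum vanishes exactly when $f=b$ and $r=1$. If $r=0$, then $X$ is not maximal, and the right side equals
$\frac12b(b+2)-4$. This is positive, because $b\ge3$ for a projective surface, so $Y$ is not maximal either.
This proves Theorem \ref{main}. \qed

\begin{rmk}
The argument applies unchanged to a compact complex surface with an antiholomorphic involution and to its Douady square.
The bound $b\ge3$ persists, since $b=2$ would turn the identity $c_1^2=2\chi+3\,\mathrm{sign}$ into $0=4$.
\end{rmk}

\section{Examples}

\subsection{The plane and the quadrics}

For $X=\PP^2$, both numbers in \eqref{both} equal $9$, as they must for a $\PP^2$-bundle over the dual plane.
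For a quadric $X\subset\PP^3$, we get $\beta_*(Y)=14$, while $\beta_*(Y(\RR))$ is $14$, $6$ or $6$ according as $F$ is a torus,
a sphere or empty. The last two values can be checked directly. In these cases $X$ contains no real line,
so intersecting lines with $X$ identifies $Y(\RR)$ with the Grassmannian of $2$-planes in $\RR^4$, which has $\beta_*=6$.

\subsection{Surfaces of positive geometric genus}

Theorem \ref{main} gives \cite[Corollary 1.3]{kr1} in the same way as in that paper.
If $H_1(X)=0$ and $Y$ is maximal, then $\chi(F)=4-b$. The Comessatti inequality $2-\chi(F)\le h^{1,1}(X)$
(see \cite{dk}) then reads $\beta_2(X)\le h^{1,1}(X)$, and forces $h^{2,0}(X)=0$. So a real K3 surface never has maximal Hilbert square.

\end{document}
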